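\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}

\title{Arches over Zippers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A zipper for a closed hyperbolic $3$-manifold $M$ is a pair of disjoint $\pi_1(M)$-invariant trees in the sphere at infinity. Kim showed that if one fixed point of a nontrivial element lies in one tree of a minimal zipper, then its other fixed point lies in the other tree. We give a short, direct proof of this theorem. Apart from elementary hyperbolic geometry, the tools are the Jordan curve theorem and the Brouwer fixed point theorem.
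\end{abstract}

\maketitle

\section{Introduction}

Universal circles, which go back to Thurston \cite{Thu97} and Calegari--Dunfield \cite{CD03}, allow one to study foliations and flows on a $3$-manifold through an action of its fundamental group on a circle. For a closed hyperbolic $3$-manifold $M$, Calegari and Loukidou \cite{CL26a} showed that such a circle can be extracted from very little data at infinity. It is enough to have a \emph{zipper}: two nonempty, path-connected, $\pi_1(M)$-invariant sets $Z^\pm\subset S^2_\infty$ that do not meet. Each of the two sets is then a tree, and the zipper is \emph{minimal} if each tree is spanned by every orbit in it.

Our purpose is to give a simple proof of the following theorem of Kim.

\begin{thmA}[Fixed point dichotomy, \cite{Kim26}]\label{Thm:main}
Suppose that $M$ is a closed hyperbolic $3$-manifold with a minimal zipper $Z^\pm$. Each nontrivial $g\in\pi_1(M)$ is of one of two kinds:
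\begin{itemize}
\item (hyperbolic-like) the actions of $g$ on $Z^+$ and on $Z^-$ are both free;
\item (pseudo-Anosov-like) $g$ has exactly one fixed point in $Z^+$ and exactly one in $Z^-$.
\end{itemize}
\end{thmA}

The theorem settled a question of Calegari and Loukidou \cite[Remark~2.21]{CL24}. They had asked whether an element with one fixed point in $Z^+$ could have its second fixed point in $Z^+$ as well, or outside $Z^+\cup Z^-$.

\subsection{Eclipses and Pseudo-Anosov Flows}
Kim argues by contradiction and distinguishes four configurations. In each he builds a nested family of Jordan domains, called an eclipse. He then uses the quasi-Fuchsian surface subgroups of Kahn--Markovic \cite{KM12,Mar13} to produce a geodesic lamination on a closed surface, and shows that it is incompatible with the eclipse.

Calegari and Loukidou have since proved that minimal zippers correspond to pseudo-Anosov flows without perfect fits \cite[Theorem~6.32]{CL26b}. Their proof draws on Kim's results, and we do not use the correspondence. Flows do, however, suggest our method. A quasigeodesic flow has continuous equivariant maps $e^\pm\colon\HH^3\to S^2_\infty$ recording the two endpoints of the flowline through a point (see \cite{Cal06}). We observe that \emph{arbitrary} continuous equivariant maps $e^\pm\colon\HH^3\to Z^\pm$ are an adequate substitute, and these are easy to construct.

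\subsection{Arches and the Plan of the Proof}
Given such maps, move each $x\in\HH^3$ to the nearest point $F(x)$ of the geodesic from $e^-(x)$ to $e^+(x)$. Since $M$ is compact, $F$ moves points a bounded distance. Let $g$ fix $p\in Z^+$, and work in the upper half-space with $p=\infty$ and with the other fixed point at $0$. Consider the \emph{wall} $W_p=(e^+)^{-1}(p)$. Every point of $F(W_p)$ lies vertically above a point of $Z^-$.

By minimality, the wall separates two arbitrarily large balls (Section~\ref{Sec:topology}). By Brouwer's theorem, every path between their centers then meets $F(W_p)$ (Section~\ref{Sec:walls}). We apply this to an \emph{arch}, a path which rises above one point of $Z^+$, runs horizontally, and descends above another point of $Z^+$. Only the top of an arch can meet $F(W_p)$. Taking taller and taller arches, and rescaling by powers of $g$, we obtain in the limit a point $y\in\HH^3$ with $e^-(y)=0$ (Section~\ref{Sec:fixed}). Thus $0\in Z^-$. No surface subgroups, laminations or division into cases are needed.

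The individual devices have precedents. Equivariant maps to trees and their point preimages are a standard tool, as in Dunwoody's tracks \cite{Dun85}. The idea of mapping to two trees at once is borrowed from Guirardel's core \cite{Gui05}. Nearest-point projection is the classical way to compare a flow with the geodesic flow; see \cite{Gro00}. Lemma~\ref{Lem:crossing} is a continuation argument of the kind found in \cite{Bro60}. We prove everything we need from these sources, and we use no result of \cite{Kim26}.

\section{Trees in the Sphere at Infinity}\label{Sec:topology}

\subsection{Conventions}
Write $M=\HH^3/G$, where $G\cong\pi_1(M)$ acts freely, properly discontinuously and cocompactly by isometries. Let $d$ be the hyperbolic metric and $N_R(x)$ the closed hyperbolic ball of radius $R$ about $x$. Subsets of $S^2_\infty$ always carry the subspace topology. We use two textbook facts.
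\begin{itemize}
\item Every $G$-orbit in $S^2_\infty$ is dense.
\item The fixed point set $\Fix(g)\subset S^2_\infty$ of a nontrivial $g\in G$ consists of two points, $a(g)$ and $r(g)$. In upper half-space coordinates $\CC\times(0,\infty)$ with $a(g)=\infty$ and $r(g)=0$, the map $g$ is a Euclidean similarity of ratio $\lambda>1$ fixing the origin. In particular, $g^n\to a(g)$ uniformly on compact subsets of $S^2_\infty\setminus\{r(g)\}$.
\end{itemize}

\subsection{Zippers and branches}

\begin{defn}[\cite{CL26a}]
Two disjoint sets $Z^+,Z^-\subset S^2_\infty$ form a \emph{zipper} if both are nonempty, path-connected and $G$-invariant. For $Z\in\{Z^+,Z^-\}$, the \emph{convex hull} of $P\subset Z$ consists of $P$ and all arcs in $Z$ with both endpoints in $P$. The zipper is \emph{minimal} if, for both choices of $Z$, every $G$-orbit in $Z$ has convex hull $Z$.
\end{defn}

Both sets of a zipper contain an orbit, so both are dense. We include the proof of the next observation for completeness.

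\begin{lem}[Unique arcs, {\cite[\S2.2]{CL26a}}]\label{Lem:tree}
Let $Z$ be either set of a zipper. Distinct points $x,y\in Z$ are the endpoints of exactly one arc $[x,y]\subset Z$. The convex hull of a nonempty finite subset of $Z$ is homeomorphic to a finite tree, and so is contractible.
\end{lem}

\begin{proof}
A path from $x$ to $y$ contains an arc from $x$ to $y$. The union of two different such arcs would contain a Jordan curve. The other set of the zipper would miss this curve and, being dense, would meet both complementary domains. This is impossible because that set is connected.

The second assertion follows by induction. Adding a point to a finite set either leaves its convex hull unchanged or attaches an arc to it by one endpoint.
\end{proof}

We write $(x,y)$ and $(x,y]$ for the arc $[x,y]$ with the indicated endpoints removed. A \emph{branch} at $z\in Z$ is a path component of $Z\setminus\{z\}$. By Lemma~\ref{Lem:tree}, distinct points $x,y\in Z\setminus\{z\}$ lie in different branches at $z$ exactly when $z\in(x,y)$. If $B$ is a branch at $z$, then $B\cup\{z\}$ is path-connected, since $(z,b]\subset B$ for each $b\in B$. We say that $z$ \emph{separates} two nonempty subsets of $Z$ if they are contained in two different branches at $z$.

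\subsection{Minimality}
Minimality enters the proof only through the following lemma.

\begin{lem}[Separated translates]\label{Lem:translates}
Let $Z^\pm$ be a minimal zipper, and let $K\subset Z^+$ be nonempty, compact and path-connected. Then every point of $Z^+$ separates two $G$-translates of $K$.
\end{lem}

\begin{proof}
Let $P$ be the set of points of $Z^+$ that separate two translates of $K$. It is $G$-invariant. By minimality, it suffices to show that $P$ is nonempty and contains the arc between any two of its points.

\smallskip
\noindent\emph{$P$ is nonempty.}
The open set $O=S^2_\infty\setminus K$ contains $Z^-$, so it is nonempty and meets every orbit. By conjugating a nontrivial element, we find $k\in G\setminus\{1\}$ with $r(k)\in O$. Choose $f\in G$ with $f(a(k))\in O$. For large $n$ the translate $K'=fk^n(K)$ lies in $O$, that is, it is disjoint from $K$. An arc in $Z^+$ from $K$ to $K'$ has a subarc $[u,v]$ that meets $K\cup K'$ only at $u\in K$ and $v\in K'$. Let $z\in(u,v)$. The path-connected sets $K$ and $K'$ miss $z$, so they lie in the branches at $z$ containing $u$ and $v$, respectively. These branches are different, so $z\in P$.

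\smallskip
\noindent\emph{$P$ is convex.}
Let $x,y\in P$ be distinct and let $z\in(x,y)$. Two different branches at $x$ contain translates of $K$, and at least one of them, say $B$, does not contain $z$. The path-connected set $B\cup\{x\}$ misses $z$. Hence the branch at $z$ containing $x$ contains $B$, and therefore a translate of $K$. Likewise, the branch at $z$ containing $y$ contains a translate of $K$. These two branches are different, so $z\in P$.
\end{proof}

\section{Walls}\label{Sec:walls}

In this section $Z^\pm$ is any zipper for $M$.

\subsection{Endpoint maps and straightening}

\begin{lem}[Endpoint maps]\label{Lem:endpoint}
There are continuous $G$-equivariant maps $e^\pm\colon\HH^3\to Z^\pm$.
\end{lem}

\begin{proof}
Let $Z\in\{Z^+,Z^-\}$. Lift a finite triangulation of $M$ to $\HH^3$. The lift is locally finite, and $G$ permutes its simplices freely. We define an equivariant map to $Z$ by induction on skeleta, so that each simplex is mapped continuously into the convex hull of a finite set.

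Send one vertex from each orbit to any point of $Z$, and extend equivariantly. Suppose that the map is defined on the $(j-1)$-skeleton, and choose one $j$-simplex $\sigma$ from each orbit. Since $\sigma$ has finitely many faces, $\partial\sigma$ is mapped into the convex hull of a finite set. This hull is contractible by Lemma~\ref{Lem:tree}, so the map extends over $\sigma$ with values in the same hull. Extend to the translates of $\sigma$ equivariantly. The resulting map on $\HH^3$ is continuous by local finiteness.
\end{proof}

\begin{const}[Straightening and walls]\label{Const:straight}
Fix maps $e^\pm$ as in Lemma~\ref{Lem:endpoint}. For every $x\in\HH^3$, the points $e^-(x)$ and $e^+(x)$ are distinct because $Z^-\cap Z^+=\varnothing$. Let $F(x)$ be the point nearest to $x$ on the geodesic joining them. The map $F\colon\HH^3\to\HH^3$ is continuous and $G$-equivariant. Thus $x\mapsto d(x,F(x))$ descends to a continuous function on the compact manifold $M$, and there is $D>0$ with
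\begin{equation}\label{Eq:bounded}
d(x,F(x))\le D\qquad\text{for all }x\in\HH^3.
\end{equation}
The \emph{wall} of a point $p\in Z^+$ is the closed set $W_p=(e^+)^{-1}(p)\subset\HH^3$.
\end{const}

\subsection{Crossing a straightened wall}
If the ends of a path lie far enough from a wall, and on different sides of it, then the path still meets the wall after the wall has been straightened.

\begin{lem}[Crossing lemma]\label{Lem:crossing}
In the setting of Construction~\ref{Const:straight}, let $c\colon[0,1]\to\HH^3$ be a path, and put $A_i=N_D(c(i))$ for $i=0,1$. If $p\in Z^+$ separates $e^+(A_0)$ and $e^+(A_1)$, then $c$ meets $F(W_p)$.
\end{lem}

\begin{proof}
Both balls $A_i$ miss $W_p$. Let $U$ be the component of the open set $\HH^3\setminus W_p$ that contains $A_0$. It is open and path-connected, and its frontier in $\HH^3$ lies in $W_p$. Since $e^+(U)$ lies in a single branch at $p$, the set $U$ misses $A_1$.

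Identify $\HH^3$ with the Poincar\'e ball $\{|x|<1\}\subset\RR^3$. Using Euclidean distances, define
\[
\varphi(x)=\dist(x,\RR^3\setminus U)-\dist(x,U)\qquad(x\in\RR^3).
\]
This continuous function is positive on $U$, zero on the frontier of $U$, and negative elsewhere. Hence $\varphi>0$ on $A_0$, $\varphi<0$ on $A_1$, and every zero of $\varphi$ in $\HH^3$ belongs to $W_p$.

Extend $F$ to $\RR^3$ by setting $F(x)=x$ for $|x|\ge1$. The extension is continuous by \eqref{Eq:bounded}, because the Euclidean diameter of $N_D(x)$ tends to $0$ as $|x|\to1$. Let $\rho\colon\RR\to[0,1]$ be the nearest-point retraction, and put
\[
\Phi(x,s)=\bigl(x-F(x)+c(s),\ \rho(s+\varphi(x))\bigr).
\]
Since $|x-F(x)|\le2$ and $|c(s)|<1$, this is a continuous self-map of the compact convex set $\{|x|\le3\}\times[0,1]$. By Brouwer's theorem it has a fixed point $(x,s)$.

The first coordinate gives $F(x)=c(s)$. In particular $x\in\HH^3$, and $x\in N_D(c(s))$ by \eqref{Eq:bounded}. The second coordinate gives $s=\rho(s+\varphi(x))$. If $\varphi(x)>0$, this forces $s=1$ and so $x\in A_1$, where $\varphi$ is negative. If $\varphi(x)<0$, it forces $s=0$ and so $x\in A_0$, where $\varphi$ is positive. Therefore $\varphi(x)=0$, so $x\in W_p$ and $c(s)\in F(W_p)$.
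\end{proof}

\section{A Fixed Point in $Z^+$}\label{Sec:fixed}

We now apply the crossing lemma to arches.

\begin{thm}[The other fixed point]\label{Thm:other}
Let $Z^\pm$ be a minimal zipper, and let $g\in G$ be nontrivial, with $\Fix(g)=\{p,q\}$. If $p\in Z^+$, then $q\in Z^-$.
\end{thm}

\begin{proof}
Take $e^\pm$, $F$ and $D$ from Construction~\ref{Const:straight}. Use upper half-space coordinates $\HH^3=\CC\times(0,\infty)$ with $p=\infty$ and $q=0$. After replacing $g$ by $g^{-1}$ if necessary, $g$ is a similarity of ratio $\lambda>1$ fixing the origin. For $x\in W_p$, the geodesic from $e^-(x)$ to $e^+(x)=\infty$ is vertical, so
\begin{equation}\label{Eq:vertical}
F(x)\in\{e^-(x)\}\times(0,\infty)\qquad\text{for all }x\in W_p.
\end{equation}

\smallskip
\noindent\emph{Step 1: the feet of the arches.}
Fix $o\in\HH^3$. The set $K=e^+(N_{D+1}(o))\subset Z^+$ is compact and path-connected. By Lemma~\ref{Lem:translates}, there are $h_0,h_1\in G$ such that $p$ separates $h_0(K)$ and $h_1(K)$. Since $Z^+$ is dense, we can choose points $b_i=(z_i,t_i)\in N_1(h_i(o))$ with $z_i\in Z^+\cap\CC$, for $i=0,1$. Then
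\[
e^+(N_D(b_i))\subset e^+\bigl(N_{D+1}(h_i(o))\bigr)=h_i(K).
\]
By Lemma~\ref{Lem:crossing}, every path from $b_0$ to $b_1$ meets $F(W_p)$.

\smallskip
\noindent\emph{Step 2: the arches.}
For $n\ge1$, the $n$th \emph{arch} is the path made of the three Euclidean segments
\[
(z_0,t_0)\longrightarrow(z_0,\lambda^n)\longrightarrow(z_1,\lambda^n)\longrightarrow(z_1,t_1).
\]
By Step~1, it contains $F(x_n)$ for some $x_n\in W_p$. By \eqref{Eq:vertical}, the first coordinate of $F(x_n)$ is $w_n=e^-(x_n)$. This point belongs to $Z^-$, so it is neither $z_0$ nor $z_1$. Hence $F(x_n)$ lies on the horizontal segment, which gives
\[
F(x_n)=(w_n,\lambda^n),\qquad |w_n|\le\max\{|z_0|,|z_1|\}.
\]

\smallskip
\noindent\emph{Step 3: rescaling.}
Put $y_n=g^{-n}(x_n)$. Since $|g^{-n}(w_n)|=\lambda^{-n}|w_n|\to0$, equivariance gives
\[
e^-(y_n)=g^{-n}(w_n)\longrightarrow0
\qquad\text{and}\qquad
F(y_n)=\bigl(g^{-n}(w_n),1\bigr)\longrightarrow(0,1).
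\]
The second limit and \eqref{Eq:bounded} show that $\{y_n\}$ is bounded in the hyperbolic metric. A subsequence therefore converges to a point $y\in\HH^3$. By the first limit and the continuity of $e^-$, we have $q=0=e^-(y)\in Z^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $g\in G$ be nontrivial. If $\Fix(g)$ misses $Z^+\cup Z^-$, then neither $g$ nor any nontrivial power of $g$ fixes a point of either set, and $g$ is hyperbolic-like. Otherwise, since the definition of a minimal zipper is symmetric in $Z^+$ and $Z^-$, we may assume that $\Fix(g)=\{p,q\}$ with $p\in Z^+$. Theorem~\ref{Thm:other} gives $q\in Z^-$. As the two sets are disjoint, $\Fix(g)\cap Z^+=\{p\}$ and $\Fix(g)\cap Z^-=\{q\}$. Thus $g$ is pseudo-Anosov-like.
\end{proof}

\begin{rmk}
The proof of Theorem~\ref{Thm:other} uses the minimality of $Z^+$ but not that of $Z^-$. It also does not require $M$ to be orientable.
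\end{rmk}

\end{document}
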